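\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Bass}{\mathrm{B}}
\newcommand{\Mot}{\mathrm{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
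\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bass-finiteness conjecture]{Bass-finiteness conjecture\\ for families of homogeneous spaces and\\ for families of surfaces of geometric genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the spectrum of a ring of integers or a curve over a finite field. We prove Bass' finite generation conjecture, in all degrees and with no prime inverted, for two kinds of families $X\to B$. In the first kind, the fibers are finite unions of homogeneous spaces of linear algebraic groups; in characteristic zero the groups and the stabilizers are arbitrary. In the second kind, the generic fiber is a surface with trivial Chow group of zero-cycles and the degenerations are arbitrary. As an application, we obtain the conjecture for torsors under reductive groups, for quadric fibrations of any corank, for intersections of two quadrics, for del Pezzo fibrations of any degree, and for arithmetic threefolds fibered in Enriques or Barlow surfaces.
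\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Bass-finiteness conjecture}
By an {\em arithmetic scheme} we mean a separated scheme $X$ of finite type over $\bbZ$. Let $G_n(X)$ be the algebraic $K$-theory groups of its category of coherent sheaves; they agree with $K_n(X)$ when $X$ is regular. The following conjecture goes back to Bass \cite[\S9]{Bass}:

\vspace{0.1cm}

{\bf Conjecture} $\Bass(X)$: The abelian groups $G_n(X)$, $n\geq 0$, are finitely generated.

\vspace{0.1cm}

Quillen proved it when $\dim(X)\leq 1$; see \cite{Grayson,QuillenF,QuillenO}. In dimension $2$, the case $n=0$ is due to Bloch \cite{Bloch} and Kato--Saito \cite{KS}. For certain varieties of abelian type over finite fields there are results up to torsion; see Kahn \cite{KahnENS,Kahn}. Tabuada \cite{Tabuada} proved that $K_n(X)\otimes \bbZ[1/2]$ is a finitely generated $\bbZ[1/2]$-module for quadric fibrations with simple degenerations over a curve over a finite field, and likewise with $\bbZ[1/6]$ for families of sextic du Val del Pezzo surfaces.

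Inverting such primes discards the information carried by the non-split forms of the fibers. The purpose of this article is to prove the conjecture itself, over rings of integers as well as over curves, for much larger classes of fibers.

\subsection*{Families of homogeneous spaces}
Let $l$ be a field and $l^s$ a separable closure. We call a linear algebraic $l$-group {\em tame} if it is smooth and its geometric unipotent radical is defined and split over $l^s$. In characteristic zero every linear group is tame, and over a perfect field every smooth one is. A scheme $Y$ over a field $k$ is a {\em tame orbit} if it is a homogeneous space of a connected tame group $G$, over some finite extension $l$ of $k$, and $Y_{l^s}\simeq G_{l^s}/H$ with $H$ tame. The group $G$ need not be split, $H$ need not be connected or reductive, and $Y$ need not have a rational point.

\begin{theorem}\label{thm:main}
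Let $f\colon X\to B$ be a morphism of arithmetic schemes. Assume that every fiber of $f$ admits a finite stratification by tame orbits.
\begin{itemize}
\item[(i)] Suppose that the groups $G_n(\Lambda)$ are finitely generated for every affine open $V\subset B$ and every (not necessarily commutative) finite $\cO(V)$-algebra $\Lambda$. Then $\Bass(X)$ holds.
\item[(ii)] When $\dim(B)\leq 1$, the conjecture $\Bass(X)$ holds.
\end{itemize}
\end{theorem}

The proof passes through the gerbe $[Y/G]$. Its $K$-theory is usually of infinite rank, but we show in \S\ref{sec:gerbes} that it is a noetherian module over a ring generated by finitely many vector bundles. On $Y$, this ring acts through a finite $\bbZ$-algebra.

\begin{corollary}[Finitely many orbits]\label{cor:orbits}
Let $Y$ be a variety over a number field $K$ on which a linear algebraic group acts with finitely many geometric orbits, and let $X$ be a model of $Y$ over $\cO_K$. Then $\Bass(X[1/N])$ holds for some integer $N\geq 1$.
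\end{corollary}

Corollary \ref{cor:orbits} applies, for example, to all homogeneous spaces of linear groups, to all forms of spherical varieties, and to nilpotent cones.

\begin{corollary}[Torsors]\label{cor:torsors}
If $\dim(B)\leq 1$, then $\Bass(X)$ holds for every torsor $X$ under a reductive group scheme over $B$.
\end{corollary}

\begin{remark}[Related work]
Over a field, the $K$-theory of projective homogeneous varieties was computed by Panin \cite{Panin}, and that of toric varieties was studied by Merkurjev--Panin \cite{MP}. For these two classes Theorem \ref{thm:main} is essentially a consequence of their work, and Panin's theorem is an ingredient of our proof. The idea of recovering $K$-theory from equivariant $K$-theory, viewed as a module over a representation ring, is due to Hodgkin in topology and to Merkurjev \cite{Merkurjev1} in algebraic geometry; Merkurjev's spectral sequence concerns split groups. Theorem \ref{thm:gerbe} below is an analogue, for the higher $K$-theory of gerbes, of Segal's finiteness theorem for representation rings \cite{Segal}. We have not found the case of general homogeneous spaces in the literature.
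\end{remark}

\subsection*{Quadric fibrations and intersections of quadrics}
By a {\em quadric fibration} $Q\to B$ we mean the zero locus, in a projective bundle, of a quadratic form with values in a line bundle. We impose no condition of flatness or of corank.

\begin{corollary}[Quadric fibrations]\label{cor:quadrics}
Let $Q\to B$ be a quadric fibration with $\dim(B)\leq 1$. If $B$ has non-closed points of characteristic $2$, assume that the fibers over these points are smooth. Then $\Bass(Q)$ holds.
\end{corollary}

\begin{corollary}[Intersections of two quadrics]\label{cor:intersection}
The conjecture $\Bass(Y)$ holds for every intersection $Y$ of two quadrics, singular or not, over a finite field of odd characteristic.
\end{corollary}

\subsection*{Families of surfaces}
Let $Y$ be a smooth projective geometrically connected surface over a field $K$. We say that $Y$ has {\em trivial zero-cycles} if $CH_0(Y_\Omega)_\bbQ\simeq \bbQ$ for an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. In the next result no group acts, and $X$ need not be regular.

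\begin{theorem}\label{thm:surfaces}
Let $B$ be a connected regular arithmetic scheme of dimension $1$, and $f\colon X\to B$ a proper flat morphism whose generic fiber is a surface with trivial zero-cycles. Then $\Bass(X)$ holds.
\end{theorem}

\begin{corollary}[Del Pezzo fibrations]\label{cor:Pezzo}
Let $B$ be as in Theorem \ref{thm:surfaces}. The conjecture $\Bass(X)$ holds for every proper flat $X\to B$ whose generic fiber is a smooth geometrically rational surface; for instance, a del Pezzo surface of any degree.
\end{corollary}

In characteristic zero, Bloch's conjecture predicts that a surface has trivial zero-cycles if and only if $p_g=q=0$. This is known for surfaces not of general type, such as Enriques surfaces \cite{BKL}, and for Catanese and Barlow surfaces \cite{Voisin}. A general proof has been announced in the preprint \cite{OpenAI}. We do not use it; granting it, Theorem \ref{thm:surfaces} covers all surfaces with $p_g=q=0$ over number fields.

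\begin{remark}[Related work]
The proof of Theorem \ref{thm:surfaces} combines three known ideas: the decomposition of the diagonal of Bloch--Srinivas \cite{BS}; its specialization to reducible fibers, as in Totaro \cite{Totaro}; and the use of \'etale cohomology to show that a group of finite exponent is finite, as in the work of Colliot-Th\'el\`ene--Raskind \cite{CTR} on codimension $2$ cycles.
\end{remark}

\begin{remark}[What is not proved]
These results fall well short of the general conjecture. In particular, they say nothing about higher $K$-groups of curves of positive genus over rings of integers. With rational coefficients all the schemes of Theorems \ref{thm:main}(ii) and \ref{thm:surfaces} are built out of schemes of dimension $\leq 1$, so what is new here is integral. For the same reason, we claim no progress on the Schur-finiteness conjecture, which is the other subject of \cite{Tabuada}.
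\end{remark}

\section{Preliminaries}

\subsection*{$G$-theory of quotient stacks}
Let $S$ be a connected regular affine arithmetic scheme. A {\em separable algebra} $A$ over $S$ is an Azumaya algebra over a finite \'etale $\cO(S)$-algebra. Given an algebraic stack $\cX$ of finite type over $S$, we write $G_n(\cX;A)$ for the $K$-theory of coherent sheaves of $A$-modules on $\cX$. This is a module over the Grothendieck ring $K_0(\cX)$ of vector bundles. We use the following facts, for schemes and for their quotient stacks by reductive group schemes; see \cite{Quillen,Thomason}.
\begin{itemize}
\item[(G1)] A closed substack and its open complement give rise to a long exact localization sequence of $K_0(\cX)$-modules.
\item[(G2)] Pull-back to a torsor under a vector bundle is an isomorphism. For schemes, the same holds for every flat morphism whose fibers are affine spaces.
\item[(G3)] Let $\pi\colon Y'\to Y$ be a smooth morphism of schemes which has a section, or which is projective with $R\pi_\ast\cO=\cO$. Then $G_n(Y)$ is a direct summand of $G_n(Y')$.
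\end{itemize}
The versions with coefficients in $A$ follow from those without, because $G_n(\cX;A)$ is a natural direct summand of the $G$-theory of the product of $\cX$ with a Severi--Brauer scheme. By (G1), if the conjecture holds for two of the schemes $X$, $Z$, $X\setminus Z$, with $Z$ closed, then it holds for the third.

\subsection*{Finite algebras}
The following result is an application of Quillen's method \cite{QuillenO}. The number field case is due to Kuku \cite{Kuku}.

\begin{proposition}\label{prop:algebras}
Let $\Lambda$ be a finite algebra over a finitely generated commutative ring of dimension $\leq 1$. Then the groups $G_n(\Lambda)$ are finitely generated.
\end{proposition}

\begin{proof}
When $\Lambda$ is a finite ring, this follows from d\'evissage and \cite{QuillenF}. Hence, by localization, we may remove finitely many closed points from the base. By d\'evissage, we may also divide by a nilpotent ideal. Since the generic fibers of $\Lambda$ are semisimple modulo their radicals, we are reduced to the case where $\Lambda$ is an Azumaya algebra over a ring of $\Sigma$-integers of a global field. In this case $G_n(\Lambda)=K_n(\Lambda)$, and $K_0(\Lambda)$ is finitely generated by the Jordan--Zassenhaus theorem.

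The reduced norm presents $\mathrm{GL}_m(\Lambda)$ as an extension of a finitely generated abelian group by the $\Sigma$-arithmetic group $\mathrm{SL}_m(\Lambda)$. For $m\geq 2$, the latter is of type $F_{m-2}$, by Borel--Serre \cite{BorelSerre} for number fields and by Bux--K\"ohl--Witzel \cite{BKW} for function fields. Homological stability \cite{vdK} then implies that the groups $H_i(\mathrm{GL}(\Lambda),\bbZ)$ are finitely generated. As $B\mathrm{GL}(\Lambda)^+$ is a connected $H$-space, so are its homotopy groups.
\end{proof}

\section{$K$-theory of gerbes}\label{sec:gerbes}
Let $S$ be a connected regular affine arithmetic scheme with the following property:
\begin{equation}\label{eq:hyp}
G_n(\Lambda)\text{ is finitely generated for all }n\text{ and all finite }\cO(S)\text{-algebras }\Lambda.
\end{equation}
Let $\cH\to S$ be a gerbe which, over a connected finite \'etale cover $S'\to S$, is the classifying stack $BN$ of a flat affine group scheme $N$ of finite type. We call $\cH$ {\em admissible} if its inertia group has flat closed normal subgroups $I_1\subset I_2$ such that the corresponding subgroups $N_1\subset N_2\subset N$ satisfy the following conditions:
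\begin{itemize}
\item $N_1$ is an iterated extension of copies of $\bbG_a$;
\item $N_2/N_1$ is diagonalizable, with character group $M$, say;
\item $N/N_2$ is finite \'etale.
\end{itemize}

\begin{theorem}\label{thm:gerbe}
Let $\cH$ be an admissible gerbe. There exists a finitely generated subring $R\subset K_0(\cH)$ such that $G_n(\cH;A)$ is a finitely generated $R$-module for every $n\geq 0$ and every separable algebra $A$.
\end{theorem}

\begin{proof}
The inertia group acts on every coherent sheaf on $\cH$. Let $\cC$ be the category of coherent $A$-modules on which $I_1$ acts trivially. A non-zero $\bbG_a$-module over any ring has a non-zero invariant element: if the coaction sends $m\neq 0$ to $\sum_{i\leq r}m_it^i$ with $m_r\neq 0$, then $m_r$ is invariant by coassociativity. It follows that $\cF^{I_1}\neq 0$ for every coherent $\cF\neq 0$. By noetherianity, every coherent $A$-module has a finite filtration with quotients in $\cC$, and d\'evissage gives $G_n(\cH;A)\simeq K_n(\cC)$.

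\vspace{0.1cm}

{\em Step 1: weights.} The characters of $I_2/I_1$ form a locally constant sheaf on $\cH$ with stalk $M$. It becomes constant on the finite \'etale cover $\pi\colon BN_2\to \cH$, so its monodromy group $\Pi\subset \mathrm{Aut}(M)$ is finite. Given $\chi\in M$, let $p_\chi\colon \cH_\chi\to \cH$ be the finite \'etale cover associated to the stabilizer $\Pi_\chi$. On $\cH_\chi$, the element $\chi$ is a well-defined character of $I_2$. Let $\cC_\chi$ be the category of coherent $A$-modules on $\cH_\chi$ on which $I_2$ acts through $\chi$. Representations of a diagonalizable group split into weight spaces. Therefore $(p_\chi)_\ast$ identifies $\cC_\chi$ with the subcategory of $\cC$ of objects whose weights lie in the orbit $\Pi\chi$, and
\begin{equation}\label{eq:weights}
G_n(\cH;A)\simeq \bigoplus_{\chi\in M/\Pi}K_n(\cC_\chi)\,.
\end{equation}

{\em Step 2: each summand is finitely generated.} Consider the object
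$$P:=A\otimes \pi_\ast\Big(\bigoplus_{\psi\in \Pi\chi}\cO(\psi)\Big)\in \cC\,,$$
where $\cO(\psi)$ is the line bundle on $BN_2$ defined by $\psi$. Its weights lie in $\Pi\chi$. As $\pi$ is finite \'etale, $\pi_\ast$ is left adjoint to $\pi^\ast$. Hence, for $\cF\in \cC$ with weights in $\Pi\chi$, the group $\Hom(P,\cF)$ is the finite $\cO(S')$-module underlying $\pi^\ast\cF$. This is an exact and faithful functor of $\cF$. So $P$ is a projective generator, and $\cC_\chi$ is the category of finitely generated modules over the finite $\cO(S)$-algebra $\End(P)$. By \eqref{eq:hyp}, the group $K_n(\cC_\chi)$ is finitely generated. This proves the theorem when $M$ is finite; from now on we assume that it is infinite.

\vspace{0.1cm}

{\em Step 3: vector bundles.} Choose $e\geq 1$ such that $M_0:=eM$ is torsion-free. Call $\lambda\in M_0$ {\em linear} if there is a line bundle $\cL_\lambda$ on $\cH_\lambda$ on which $I_2$ acts through $\lambda$. In this case, $V_\lambda:=(p_\lambda)_\ast\cL_\lambda$ is a vector bundle on $\cH$ whose weights are the elements of $\Pi\lambda$, each with multiplicity one. Every $\mu\in M_0$ has a linear positive multiple. Indeed, Step 2 with $A=\cO(S)$ provides a vector bundle on $\cH_\mu$ of weight $\mu$ and of some rank $r>0$. Its determinant has weight $r\mu$, and $\cH_{r\mu}=\cH_\mu$.

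\vspace{0.1cm}

{\em Step 4: choice of $R$.} Fix a $\Pi$-invariant Euclidean inner product on $M_\bbR$. To a non-zero $\lambda\in M_0$ we associate the open convex cone
$$C_\lambda:=\{y\in M_\bbR \,:\, \langle y,\lambda\rangle>0 \text{ and }\langle y,\lambda\rangle>\langle y,g\lambda\rangle \text{ for all } g\notin \Pi_\lambda\}\,.$$
It contains $\lambda$. We claim that the cones $C_\lambda$, with $\lambda$ linear, cover the unit sphere. Let $\xi$ be a unit vector. The subspace fixed by $\Pi_\xi$ is rational, so by Step 3 there are linear elements $\lambda$, fixed by $\Pi_\xi$, whose direction is arbitrarily close to $\xi$. Since $\langle \xi,\xi\rangle>\langle \xi,g\xi\rangle$ for $g\notin \Pi_\xi$, we have $\Pi_\lambda=\Pi_\xi$ and $\xi\in C_\lambda$ when the direction is close enough. This proves the claim.

By compactness, the sphere is covered by the cones attached to a finite set $L$ of linear elements. By the Lebesgue number lemma, there is a constant $c$ such that every $y$ with $|y|>c$ satisfies $y-\lambda\in C_\lambda$ for some $\lambda\in L$. Let $R$ be the subring generated by the classes $[V_\lambda]$, $\lambda\in L$.

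\vspace{0.1cm}

{\em Step 5: generation.} We show that the finitely many summands of \eqref{eq:weights} with $|\chi|\leq c$ generate $G_n(\cH;A)$ over $R$; by Step 2, this will finish the proof. We argue by induction on $|\chi|$, which is legitimate because $M$ has finitely many elements of bounded norm. Let $|\chi|>c$, and write $\chi=\chi'+\lambda$ with $\lambda\in L$ and $\chi'\in C_\lambda$. Then $\chi\in C_\lambda$ as well, and the definition of $C_\lambda$ gives
\begin{equation}\label{eq:norms}
|\chi'|<|\chi| \qquad\text{and}\qquad |\chi'+g\lambda|<|\chi| \quad \text{for all } g\notin \Pi_\lambda\,.
\end{equation}
If $g$ fixes a point $y$ of $C_\lambda$, then $\langle y,g\lambda\rangle=\langle y,\lambda\rangle$, and so $g$ fixes $\lambda$. Consequently $\Pi_{\chi'}=\Pi_\chi\subset \Pi_\lambda$. Write $p:=p_\chi=p_{\chi'}$. We have $p^\ast V_\lambda=\cL\oplus V'$, where $\cL$ is a line bundle of weight $\lambda$ and the weights of $V'$ are the elements $g\lambda$ with $g\notin \Pi_\lambda$. For $\cF\in \cC_{\chi'}$, the projection formula yields a natural decomposition
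$$V_\lambda\otimes p_\ast\cF\simeq p_\ast(\cL\otimes \cF)\oplus p_\ast(V'\otimes \cF)\,.$$
The functor $\cL\otimes-\colon \cC_{\chi'}\to \cC_\chi$ is an equivalence. By \eqref{eq:norms}, the weights of the second term have norm $<|\chi|$. Hence $K_n(\cC_\chi)$ is contained in the sum of $[V_\lambda]\cdot K_n(\cC_{\chi'})$ and of summands of smaller norm. As $|\chi'|<|\chi|$, the induction is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Item (ii) follows from item (i) and Proposition \ref{prop:algebras}, so we only prove item (i). By (G1) and noetherian induction, we may assume that $B$ is integral and it suffices to prove $\Bass(f^{-1}(V))$ for some dense open $V$. The stratification of the generic fiber extends over such a $V$. We are thus reduced to the following statement.

\vspace{0.1cm}

{\em Let $Y$ be a tame orbit over the function field of $B$, with data $l$, $G$, $H$. Let $S$ be the normalization of $V$ in $l$, and $\cY$ a model of $Y$ over $S$. Then $\Bass(\cY)$ holds whenever the affine open $V$ is small enough.}

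\vspace{0.1cm}

For $V$ small, $S$ is regular, and it satisfies \eqref{eq:hyp} by hypothesis. Below we make finitely many constructions over $l$, and shrink $V$ each time so that they extend, with their stated properties, over $S$.

\subsection*{Three reductions}
First, {\em we may assume that $G$ is reductive}. Indeed, the unipotent radical $U$ of $G$ is defined and split over $l$, since these properties descend from $l^s$. The quotient $U\backslash Y$ is a tame orbit of $G/U$. Over $S$, the morphism $\cY\to U\backslash \cY$ is smooth and its fibers are homogeneous spaces of split unipotent groups. They are therefore affine spaces (see \cite{Brion}), and (G2) applies.

Second, {\em we may assume that the identity component $H^0$ is split solvable}. Let $Y'$ be the variety of pairs formed by a point of $Y$ and a Borel subgroup of the identity component of its stabilizer. Over $l^s$ we have $Y'=G/H'$, where $H'$ is the normalizer in $H$ of a Borel subgroup of $H^0$. As $H$ is tame, $H'$ is smooth and its identity component is split solvable. The morphism $Y'\to Y$ is smooth and projective, and its geometric fibers are flag varieties. By (G3), we may replace $Y$ by $Y'$.

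Third, we change the group. Recall that a torus is {\em quasi-trivial} if its character lattice has a Galois-stable basis. Let $Z$ be the maximal central torus of $G$. Every rational representation of a finite group is a direct summand of a permutation representation. Hence there are a torus $Z'$, a quasi-trivial torus $T_0$, and an isogeny $T_0\to Z\times Z'$. Let $G^{\mathrm{sc}}$ be the simply connected cover of the derived group of $G$. We obtain a central isogeny
$$\widetilde{G}:=G^{\mathrm{sc}}\times T_0\longrightarrow G\times Z'\,.$$
By (G3), {\em we may replace $Y$ by $Y\times Z'$, which is a homogeneous space of $\widetilde{G}$}. Its stabilizer $N$ is the inverse image of $H\times 1$; it need not be smooth.

\begin{lemma}\label{lem:admissible}
For $V$ small enough, $\cH:=[\cY/\widetilde{G}]$ is an admissible gerbe over $S$.
\end{lemma}

\begin{proof}
Let $N_2\subset N$ be the inverse image of $H^0$, so that $N/N_2$ is finite \'etale. Being split solvable, $H^0$ lies in a Borel subgroup of $G_{l^s}$. Hence $N_2$ lies in the corresponding Borel subgroup of $\widetilde{G}_{l^s}$. Let $N_1$ be the intersection of $N_2$ with the unipotent radical of the latter. A central isogeny is an isomorphism on the unipotent radicals of Borel subgroups, so $N_1$ is isomorphic to the split unipotent radical of $H^0$. The quotient $N_2/N_1$ embeds into a split torus. Moreover, $N_1$ is the intersection of the kernels of the characters of $N_2$. Thus $N_1$ and $N_2$ are canonical: they define $\widetilde{G}$-stable subgroups of the stabilizer group scheme over $Y_{l^s}$, and these descend to $Y$. All the data used are defined over a finite separable extension of $l$, and extend over a finite \'etale cover of $S$ once $V$ is small enough.
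\end{proof}

\subsection*{From the gerbe to the orbit}
Let $R\subset K_0(\cH)$ be as in Theorem \ref{thm:gerbe}; it is a noetherian ring. We call a quotient stack $\cX$ over $\cH$ {\em $R$-finite} if all the $R$-modules $G_n(\cX;A)$, with $A$ separable over $S$, are finitely generated. The gerbe $\cH$ is $R$-finite.

\begin{lemma}\label{lem:tori}
Let $\cX$ be $R$-finite, and let $S_2\to S_1\to S$ be finite \'etale covers. Then $\cX_{S_1}$ is $R$-finite, and so is every torsor over $\cX_{S_1}$ under the Weil restriction $\mathrm{Res}_{S_2/S_1}\bbG_m$.
\end{lemma}

\begin{proof}
The first claim follows from $G_n(\cX_{S_1};A)=G_n(\cX;A\otimes \cO(S_1))$. For the second, we may assume that $S_2\to S_1$ has constant degree $r$, and we argue by induction on $r$. A torsor corresponds to a line bundle on $\cX_{S_2}$. Let $E\to \cX_{S_1}$ be its Weil restriction. This vector bundle is \'etale locally a sum of $r$ line bundles, and so it is stratified by the loci $E_j$ where exactly $j$ coordinates are non-zero. The open stratum $E_r$ is the given torsor. Let $S_1^{(j)}\to S_1$ be the finite \'etale cover which parametrizes $j$-element subsets of the fibers of $S_2\to S_1$. Then $E_j$ is a torsor over $\cX_{S_1^{(j)}}$ under the Weil restriction of $\bbG_m$ along the universal subset. For $j<r$ it is $R$-finite by induction, and $E$ is $R$-finite by (G2). We conclude by (G1).
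\end{proof}

Let $\cB\to S$ be the scheme of Borel subgroups of $\widetilde{G}$.

\begin{lemma}\label{lem:flags}
The stack $[(\cY\times_S \cB)/\widetilde{G}]\times_S\cB$ is $R$-finite.
\end{lemma}

\begin{proof}
We use the equivariant form of Panin's theorem \cite[\S12]{Panin} (see also \cite{Merkurjev2}): a projective homogeneous variety of a simply connected semisimple group over a field is isomorphic, in the category of equivariant $K$-correspondences, to a separable algebra with trivial action. Apply it to $G^{\mathrm{sc}}$ and $\cB_l$, and let $T_0$ act trivially. We obtain a separable $l$-algebra $D$ and classes $u$ and $v$ of $\widetilde{G}$-equivariant vector bundles on $\cB_l$, with right and left $D$-module structures respectively, such that
\begin{equation}\label{eq:Panin}
u\boxtimes_Dv=[\cO_\Delta] \quad \text{in}\quad K_0([(\cB_l\times \cB_l)/\widetilde{G}])\,.
\end{equation}
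This identity involves finitely many sheaves and exact sequences, so we may assume that it holds over $S$. Let $\cX'\to \cX$ be the bundle with fiber $\cB$ associated to a $\widetilde{G}$-torsor over a quotient stack $\cX$. By convolution with the two sides of \eqref{eq:Panin}, the identity of $G_n(\cX';A)$ factors, $K_0(\cX)$-linearly, through $G_n(\cX;A\otimes D)$. Hence $\cX'$ is $R$-finite if $\cX$ is. Apply this first to the torsor $\cY\to \cH$, and then to the trivial torsor over $[(\cY\times_S\cB)/\widetilde{G}]$.
\end{proof}

We can now finish the proof. Let $\mathbf{B}\to \cB$ be the universal Borel subgroup and $\mathbf{U}$ its unipotent radical. The morphism
$$\widetilde{G}\times_S\cB\longrightarrow \cB\times_S\cB\,,\qquad (g,b)\mapsto (gb,b)\,,$$
is a torsor under the pull-back of $\mathbf{B}$ from the second factor. It is equivariant for the left actions of $\widetilde{G}$ on the first factors. Taking the product with $\cY$ and dividing by $\widetilde{G}$, we obtain a $\mathbf{B}$-torsor
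\begin{equation}\label{eq:torsor}
\cY\times_S\cB\longrightarrow [(\cY\times_S\cB)/\widetilde{G}]\times_S\cB\,.
\end{equation}
The torus $\mathbf{B}/\mathbf{U}$ is the pull-back of the abstract Cartan torus of $\widetilde{G}$, which is defined over $S$. This torus is quasi-trivial, because the fundamental weights of $G^{\mathrm{sc}}$ and a permutation basis of the characters of $T_0$ form a Galois-stable basis. The group $\mathbf{U}$ has a filtration by normal subgroups whose quotients are vector bundles \cite[XXVI, 2.1]{SGA3}. So \eqref{eq:torsor} is a composition of torsors under vector bundles and of one torsor as in Lemma \ref{lem:tori}. By Lemmas \ref{lem:tori}--\ref{lem:flags} and (G2), the scheme $\cY\times_S\cB$ is $R$-finite.

The ring $R$ acts on the $G$-theory of this scheme through its image in $K_0(\cY)$. Since $\cY$ is a connected quasi-projective $S$-scheme of finite dimension, the classes $[V_\lambda]-\mathrm{rank}(V_\lambda)$ are nilpotent in $K_0(\cY)$. The image of $R$ is therefore a finitely generated abelian group. Hence so is $G_n(\cY\times_S\cB)$, and, by (G3), so is $G_n(\cY)$. \qed

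\section{Proof of Corollaries \ref{cor:orbits}--\ref{cor:torsors} and \ref{cor:quadrics}--\ref{cor:intersection}}

\subsection*{Corollary \ref{cor:orbits}}
We may replace the group by its identity component. The union of the Galois conjugates of a geometric orbit descends to a locally closed subvariety of $Y$, which is a tame orbit with $l$ the field of definition of that orbit. The statement proved in the previous section, applied to each of these strata, gives the result.

\subsection*{Corollary \ref{cor:torsors}}
Every fiber is a tame orbit with trivial stabilizer.

\subsection*{Corollary \ref{cor:quadrics}}
Each fiber is smooth, or defined over a perfect field, or defined over a field of characteristic $\neq 2$. In all cases its quadratic space is an orthogonal sum $W_0\perp W_1$, where the form vanishes on $W_1$ and defines a smooth (possibly empty) quadric $Q_0\subset \bbP(W_0)$. The fiber is the union of the tame orbit $\bbP(W_1)$ and of a vector bundle over $Q_0$. When $\dim(W_0)\leq 2$, this bundle is a disjoint union of affine spaces over finite extensions of the residue field. Otherwise, it is a homogeneous space of $\mathrm{SO}(W_0)\ltimes \Hom(W_0,W_1)$, and its stabilizer is an extension of a parabolic subgroup by a vector group. So Theorem \ref{thm:main}(ii) applies.

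\subsection*{Corollary \ref{cor:intersection}}
Let $Y=\{q_0=q_1=0\}\subset \bbP^d$, and let $Q\subset \bbP^d\times \bbP^1$ be the zero locus of $t_0q_0+t_1q_1$. By Corollary \ref{cor:quadrics} and (G1), the conjecture holds for the complement of $Q$. This complement is a bundle of affine lines over $\bbP^d\setminus Y$. We conclude by (G2) and (G1). \qed

\section{Proof of Theorem \ref{thm:surfaces}}
Corollary \ref{cor:Pezzo} is a particular case of Theorem \ref{thm:surfaces}, since geometrically rational surfaces have trivial zero-cycles.

We will use the motivic cohomology groups $H^i(Y,\bbZ(j))$ of schemes $Y$ which are smooth over a finite field or over a ring of $\Sigma$-integers in a number field. We refer to \cite{Geisser,Levine,Spitzweck} for their localization sequences, products, and proper push-forwards. Write $\Mot(Y)$ for the assertion that all these groups are finitely generated. For a possibly singular scheme over a finite field, $\Mot(Y)$ refers to Bloch's higher Chow groups. The assertion $\Mot(Y)$ holds when $\dim(Y)\leq 1$; see \cite[\S4.7]{Kahn}. For $Y$ smooth we have $\Mot(Y)\Rightarrow \Bass(Y)$, because finitely many terms of the motivic spectral sequence \cite{Levine} contribute to each group $K_n(Y)$.

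\begin{proposition}\label{prop:criterion}
Let $m\geq 1$ be an integer. Let $Y$ be smooth and projective over a finite field, or smooth over a ring of $\Sigma$-integers of a number field in which $m$ is invertible. Assume that $\dim(Y)\leq 3$. If the subgroup $m\cdot H^i(Y,\bbZ(j))$ is finitely generated, then so is $H^i(Y,\bbZ(j))$.
\end{proposition}

\begin{proof}
Suppose first that $i\leq j+2$. It suffices to show that the $m$-torsion subgroup is finite. It is a quotient of $H^{i-1}(Y,\bbZ/m(j))$. Since $i-1\leq j+1$, this group injects into its \'etale counterpart, by the norm residue theorem \cite{Voevodsky} together with \cite[Thm.~1.2]{Geisser}, and by Geisser--Levine \cite{GL} for the $p$-part in characteristic $p$. The \'etale group is finite. For coefficients of order invertible on $Y$, this is the finiteness of the \'etale cohomology of arithmetic schemes. For the $p$-part in characteristic $p$, it is the finiteness of the logarithmic de Rham--Witt cohomology of a smooth projective variety over a finite field \cite{Milne}.

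By the coniveau spectral sequence, the only other group which can be non-zero has $\dim(Y)=3$ and $i=j+3$. It is the cokernel of the residue map
$$\bigoplus_{\dim\overline{\{y\}}=1}K^M_{j-2}(k(y))\longrightarrow \bigoplus_{x\text{ closed}}K^M_{j-3}(k(x))\,.$$
The fields $k(x)$ are finite, so it vanishes unless $j\in \{3,4\}$. For $j=3$ it is $CH_0(Y)$, which is finitely generated by \cite{KS}. For $j=4$ and $Y$ projective over a finite field, it is finite by \cite{Akhtar}. In the remaining case, every closed point $x$ lies on a horizontal integral curve which is regular at $x$. The normalization of this curve is the spectrum of a ring of $\Sigma'$-integers in a number field, for which the residue map on $K_2$ is surjective \cite{BMS}. Hence the cokernel is zero.
\end{proof}

Let $K$ be the function field of $B$. Since $X_K$ has trivial zero-cycles, its Albanese variety and its transcendental motive vanish; see \cite{BS,KMP}. So there are a finite extension $K'/K$, an integer $m\geq 1$, and cycles $a_r$, $b_r$ of complementary dimensions on $X_{K'}$, such that
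\begin{equation}\label{eq:diagonal}
m[\Delta]=\sum_r a_r\times b_r \quad \text{in}\quad CH_2(X_{K'}\times_{K'}X_{K'})\,.
\end{equation}

\begin{proposition}\label{prop:fibers}
For every closed point $b\in B$, both $\Mot(X_b)$ and $\Bass(X_b)$ hold.
\end{proposition}

\begin{proof}
In each term of \eqref{eq:diagonal}, one of the factors has dimension $\leq 1$. By push-forward to $K$, we find a curve $D\subset X_K$ such that the diagonal of $W:=X_K\setminus D$ is torsion in $CH_2(W\times W)$. Let $\cW$ be the complement in $X$ of the closure of $D$. The fiber at $b$ of this closure has dimension $\leq 1$, so $\cW_b$ meets every $2$-dimensional component of $X_b$. As $\cW$ is flat over $B$, the specialization map of \cite[\S20.3]{Fulton} sends $[\Delta_W]$ to the cycle of the diagonal of the scheme $\cW_b$. This cycle is therefore torsion in $CH_2(\cW_b\times \cW_b)$.

Fix a $2$-dimensional component of $X_b$, with its reduced structure. Choose a dense smooth affine open $F$ of it which lies in $\cW_b$ and does not meet the other components. The restriction of the preceding cycle to $F\times F$ is a positive multiple of $[\Delta_F]$. So $[\Delta_F]$ is torsion.

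Let $\overline{F}$ be a smooth projective compactification of $F$, and let $\iota\colon C\to \overline{F}$ be the normalization of the boundary curve. By the localization sequence for Chow groups, there are an integer $m'\geq 1$ and cycles $\alpha$ on $C\times \overline{F}$ and $\beta$ on $\overline{F}\times C$ with
$$m'[\Delta_{\overline{F}}]=(\iota\times \mathrm{id})_\ast\alpha+(\mathrm{id}\times \iota)_\ast\beta\,.$$
Hence multiplication by $m'$ on $H^i(\overline{F},\bbZ(j))$ factors through a sum of two motivic cohomology groups of $C$, which are finitely generated. Proposition \ref{prop:criterion} gives $\Mot(\overline{F})$, and so $\Bass(\overline{F})$. Finally, $X_b$ and the disjoint union of the surfaces $\overline{F}$ agree, up to nilpotents, outside closed subschemes of dimension $\leq 1$. The result follows by localization.
\end{proof}

Choose a dense affine open $U\subset B$ over which $f$ is smooth and projective, and let $U'$ be the normalization of $U$ in $K'$. After shrinking $U$, the cycles $a_r$, $b_r$ and the relation \eqref{eq:diagonal} extend over $U'$. In characteristic zero, we also arrange that $U'\to U$ is \'etale. For $x\in H^i(X_{U'},\bbZ(j))$, we then have
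$$m\cdot x=\sum_r b_r\cdot f^\ast f_\ast(a_r\cdot x)\,.$$
Since $\Mot(U')$ holds, the group $m\cdot H^i(X_{U'},\bbZ(j))$ is finitely generated. Put $m_1:=m[K':K]$. Pull-back and push-forward along the finite flat morphism $X_{U'}\to X_U$ show that
\begin{equation}\label{eq:bounded}
m_1\cdot H^i(X_U,\bbZ(j))\text{ is finitely generated for all }i,j\,.
\end{equation}
The same integer $m_1$ works for every smaller affine open $U$. By Proposition \ref{prop:fibers} and (G1), it remains to prove $\Bass(X_U)$ for one such $U$.

\subsection*{Characteristic zero}
Shrink $U$ so that $m_1$ is invertible on it. Then \eqref{eq:bounded} and Proposition \ref{prop:criterion} give $\Mot(X_U)$, and so $\Bass(X_U)$.

\subsection*{Positive characteristic}
Let $\overline{B}$ be the smooth projective curve with function field $K$. By resolution of singularities for threefolds \cite{CP}, there is a smooth projective threefold $\overline{X}$ with a flat morphism to $\overline{B}$ which extends $X_U\to U$. The complement of $X_U$ in $\overline{X}$ is a finite union of closed fibers, to which Proposition \ref{prop:fibers} applies. Hence the restriction map $H^i(\overline{X},\bbZ(j))\to H^i(X_U,\bbZ(j))$ has finitely generated kernel, and \eqref{eq:bounded} implies that $m_1\cdot H^i(\overline{X},\bbZ(j))$ is finitely generated. Proposition \ref{prop:criterion} gives $\Mot(\overline{X})$, and so $\Bass(\overline{X})$. Using (G1) and Proposition \ref{prop:fibers} once more, we obtain $\Bass(X_U)$. \qed

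\end{document}
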